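\documentclass[10pt,letterpaper]{article}
\usepackage[scale=0.7]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\aTwo}{\alpha_2}
\newcommand{\CE}{Chv\'atal--Erd\H{o}s}
\newcommand{\abs}[1]{\lvert#1\rvert}
\setlist[enumerate]{label=(\roman*),leftmargin=*,topsep=4pt,itemsep=2pt}

\title{A short proof of a quadratic \CE\ condition\\
for Hamilton cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\aTwo(D)$ denote the maximum number of vertices of a digraph $D$ that span no
directed $2$-cycle, and let $f_2(a)$ be the smallest connectivity that forces a Hamilton
cycle in all digraphs with $\aTwo\le a$. Ai and Shi showed that $f_2(a)\le12000a^2$, and
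Li and Ning have since obtained a near-linear bound. Both proofs are long and
probabilistic. We give a short deterministic proof, from first principles, that
$f_2(a)\le6a^2$.
\end{abstract}

\section{Introduction}

Chv\'atal and Erd\H{o}s~\cite{CE} proved that a graph on at least three vertices is
Hamiltonian whenever its connectivity is at least its independence number. This note
concerns a directed version of their theorem. Our graphs and digraphs are finite and have
no loops or parallel edges, although a digraph may contain both $u\to v$ and $v\to u$.
Cycles in digraphs are always directed and may have length two.

Given a digraph $D$, join two of its vertices by an edge if they form a $2$-cycle. We
denote the resulting graph on $V(D)$ by $G(D)$, and its independence number by $\aTwo(D)$.
The digraph $D$ is $K$-connected if it has more than $K$ vertices and remains strongly
connected after the removal of any set of fewer than $K$ vertices. The maximum such $K$ is
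denoted by $k(D)$. Finally, $f_2(a)$ is the smallest $K$ for which $k(D)\ge K$ and
$\aTwo(D)\le a$ together force a Hamilton cycle in $D$.

That $f_2(a)$ is finite was shown by Jackson~\cite{Jackson}, with the bound $2^a(a+2)!$.
Symmetric complete bipartite digraphs give $f_2(a)\ge a$, and Jackson and Ordaz~\cite{JO}
conjectured that $f_2(a)\le a+1$. K\"uhn and Osthus~\cite{KO} raised the problem of finding
a polynomial bound. Ai and Shi solved it, first with the bound $2a^3+2$ and then
with $12000a^2$~\cite[Theorem~1.1]{AS}. More recently, Li and Ning~\cite{LN} proved
that $f_2(a)=O\bigl(a(\log a)^4/(\log\log a)^2\bigr)$. We give a short proof of the
quadratic theorem of Ai and Shi, with a smaller constant.

\begin{theorem}\label{thm:main}
Let $a\ge1$ be an integer. If a digraph $D$ satisfies $\aTwo(D)\le a$ and $k(D)\ge6a^2$,
then $D$ is Hamiltonian. Hence $f_2(a)\le6a^2$.
\end{theorem}

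For large $a$ the bound of Li and Ning is much stronger, and the point of
Theorem~\ref{thm:main} is its proof. The argument of~\cite{AS} splits $G(D)$ into highly
connected parts, contracts a path cover of the leftover vertices, and routes a tour through
the parts by means of a cycle factor. It then covers each part using a spanning linkage
theorem, which rests on random sampling and the Thomas--Wollan theorem. The argument
of~\cite{LN} packs $G(D)$ with even cycles, bounds the remainder by a Tur\'an-type theorem,
and shows that a random choice of subpaths yields highly connected auxiliary digraphs. We
use none of these tools, and we do not reprove the auxiliary sampling and linkage theorems
of~\cite{AS}.

Instead, we find at most $a$ paths in $G(D)$, with at most $2a^2$ vertices in total, on
which every other vertex has $2a$ neighbours. The ends of each path are equal or adjacent.
Any further vertex can then be inserted into these paths, except that one path may be
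swallowed by another in the process. To make this harmless, we attach the paths to a short
directed cycle as separate detours. When a path is swallowed, its detour is simply dropped.

The ingredients are classical. Lemma~\ref{lem:posa} is due to P\'osa~\cite{Posa},
Lemmas~\ref{lem:dominating} and~\ref{lem:linking} are routine greedy arguments, and
Lemma~\ref{lem:insertion} is the successor argument of~\cite{CE} applied to several paths
at once. The overall plan is an instance of the absorbing method~\cite{RRS}. Reserving
dominating sets and joining them by short paths appears in the work of K\"uhn, Lapinskas,
Osthus and Patel~\cite{KLOP} on tournaments, and edges that can be traded for longer paths
with the same ends play a central role in~\cite{LN}. What appears to be new is the
combination of absorbing paths that may merge with detours that may be dropped.

Section~2 supplies the initial paths, Section~3 the insertion step, and Section~4 the
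connections. Theorem~\ref{thm:main} is deduced in Section~5. Every lemma is proved in full.

\section{Preliminaries}

Each path comes with a first and a last vertex, called its ends, and may consist of a single
vertex. A path in a graph is \emph{closable} if its ends are equal or adjacent. For vertices
$u,w$ of a path $P$, we write $uPw$ for the subpath between them, traversed from $u$ to $w$
even if $w$ precedes $u$ on $P$. A path of $G(D)$, traversed in either direction, is a
directed path of $D$. We also use the standard fact that all outdegrees in $D$ are at least
$k(D)$.

\begin{lemma}[P\'osa]\label{lem:posa}
The vertices of any graph $G$ can be covered by at most $\alpha(G)$ vertex-disjoint
closable paths.
\end{lemma}

\begin{proof}
We use induction on $\abs{V(G)}$; the empty graph needs no paths. Let $x$ be the first vertex
of a longest path $P$, so that all neighbours of $x$ lie on $P$. Let $y$ be the last vertex
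along $P$ that is equal or adjacent to $x$. Then $xPy$ is closable and contains all
neighbours of $x$. Hence $x$ extends every independent set of $G'=G-V(xPy)$, and
$\alpha(G')\le\alpha(G)-1$. Now apply the induction hypothesis to $G'$.
\end{proof}

\begin{lemma}\label{lem:dominating}
Every graph $G$ with $\alpha(G)\le a$ has a set $R$ of at most $2a^2$ vertices such that
each vertex outside $R$ has at least $2a$ neighbours in $R$.
\end{lemma}

\begin{proof}
For $i=1,\ldots,2a$, let $S_i$ be a maximal independent set of
$G-(S_1\cup\cdots\cup S_{i-1})$, with $S_i=\varnothing$ if no vertex is left. Let $R$ be
the union of these sets. Then $\abs R\le2a^2$, and by maximality a vertex outside $R$ has a
neighbour in every $S_i$.
\end{proof}

\section{Paths with prescribed ends}

The next lemma adds one vertex to a family of closable paths. A path may disappear from the
family, but those that remain keep their ends.

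\begin{lemma}\label{lem:insertion}
Let $G$ be a graph with $\alpha(G)\le a$. Let $(Q_i)_{i\in I}$ be a family of at most $a$
vertex-disjoint closable paths, where $Q_i$ runs from $x_i$ to $y_i$, and let $U$ be the
union of their vertex sets. Suppose that $v\notin U$ has at least $2a$ neighbours in $U$.
Then, for some $J\subseteq I$, there are vertex-disjoint paths $(Q'_i)_{i\in J}$ covering
exactly $U\cup\{v\}$ such that $Q'_i$ runs from $x_i$ to $y_i$.
\end{lemma}

\begin{proof}
At most $a$ vertices of $U$ are last vertices of their paths. So at least $a$ neighbours
$u\in U$ of $v$ have a successor $u^+$ on their path. These successors and $v$ are at least
$a+1$ distinct vertices, so two of them are adjacent. There are three cases, in which $u$
and $w$ denote neighbours of $v$.
\begin{enumerate}
\item The edge is $vu^+$. Insert $v$ between $u$ and $u^+$.
\item The edge is $u^+w^+$, where $u$ precedes $w$ on the same path $Q_i$. Replace $Q_i$ by
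the concatenation of
$$
x_iQ_iu,\quad v,\quad wQ_iu^+,\quad w^+Q_iy_i.
$$
\item The edge is $u^+w^+$, where $u$ lies on $Q_i$ and $w$ lies on $Q_j$ with $j\ne i$.
Since $Q_j$ is closable and has at least two vertices, $x_jy_j$ is an edge. Remove $j$ from
$I$, and replace $Q_i$ by the concatenation of
$$
x_iQ_iu,\quad v,\quad wQ_jx_j,\quad y_jQ_jw^+,\quad u^+Q_iy_i.
$$
\end{enumerate}
In each case all other paths are left unchanged, and the new family is as required.
\end{proof}

\section{Linking by short directed paths}

A bound on $\aTwo$ keeps shortest paths short, so prescribed pairs can be joined one after
another. The pairs below are allowed to share vertices.

\begin{lemma}\label{lem:linking}
Let $D$ be a digraph with $\aTwo(D)\le a$, let $X\subseteq V(D)$, and let $u_i,v_i$ be
distinct vertices of $X$ for each $i=1,\ldots,r$. If $k(D)>\abs X+(2a-2)r$, then there are
directed paths from $u_i$ to $v_i$, for $i=1,\ldots,r$, whose interiors are disjoint from
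each other and from $X$.
\end{lemma}

\begin{proof}
We choose the paths in turn, each with at most $2a-2$ internal vertices. At step $i$, delete
$X\setminus\{u_i,v_i\}$ and the interiors of the earlier paths. Fewer than $k(D)$ vertices
are deleted, so what remains contains a directed path from $u_i$ to $v_i$. Let
$w_1\cdots w_m$ be a shortest one. There is no arc $w_p\to w_q$ with $q\ge p+2$, so
$\{w_1,w_3,w_5,\ldots\}$ is independent in $G(D)$. Hence $m\le2a$, as needed.
\end{proof}

\section{Proof of the quadratic bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G=G(D)$, and take $R$ as in Lemma~\ref{lem:dominating}; it is nonempty because $G$ is.
By Lemma~\ref{lem:posa}, we can partition $R$ into closable paths $P_1,\ldots,P_t$ of
$G[R]$, where $1\le t\le a$. Let $P_i$ run from $x_i$ to $y_i$.

All outdegrees in $D$ are at least $6a^2>\abs R+t$, so we can greedily choose a directed path
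$z_0z_1\cdots z_t$ in $D-R$. Let $X=R\cup\{z_0,\ldots,z_t\}$. Since
\begin{equation}\label{eq:count}
\abs X+(2a-2)(2t+1)\le(2a^2+a+1)+(2a-2)(2a+1)=6a^2-a-1<k(D),
\end{equation}
Lemma~\ref{lem:linking} provides $2t+1$ directed paths
$$
L\text{ from }z_t\text{ to }z_0,\qquad
A_i\text{ from }z_{i-1}\text{ to }x_i,\qquad
B_i\text{ from }y_i\text{ to }z_i\qquad(1\le i\le t),
$$
whose interiors are disjoint from each other and from $X$. The paths $z_0z_1\cdots z_t$ and
$L$ form a directed cycle $Z$. For $I\subseteq\{1,\ldots,t\}$, let $W_I$ consist of the
vertices of $Z$ and the internal vertices of all $A_i$ and $B_i$ with $i\in I$. Note that
$W_I\cap R=\varnothing$.

Call a family $(Q_i)_{i\in I}$, with $I\subseteq\{1,\ldots,t\}$, \emph{admissible} if its
members are vertex-disjoint paths of $G-W_I$ which together cover $R$, and each $Q_i$ runs
from $x_i$ to $y_i$. For example, $(P_1,\ldots,P_t)$ is admissible. Choose an admissible
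family $(Q_i)_{i\in I}$ for which $U=\bigcup_{i\in I}V(Q_i)$ is as large as possible. For
each $i\in I$, replace the arc $z_{i-1}\to z_i$ of $Z$ by the detour
$$
z_{i-1}\xrightarrow{\ A_i\ }x_i\xrightarrow{\ Q_i\ }y_i\xrightarrow{\ B_i\ }z_i.
$$
The result is a directed cycle $C$ of $D$ with vertex set $U\cup W_I$.

Suppose that some vertex $v$ is not on $C$. As $R\subseteq U$, we have $v\notin R$, so $v$
has at least $2a$ neighbours in $U$ in the graph $G$. Each $Q_i$ has the same ends as $P_i$
and is therefore closable. Lemma~\ref{lem:insertion} now gives $J\subseteq I$ and
vertex-disjoint paths $(Q'_i)_{i\in J}$ of $G$, with $Q'_i$ running from $x_i$ to $y_i$,
which cover exactly $U\cup\{v\}$. This set contains $R$ and is disjoint from
$W_I\supseteq W_J$. Thus $(Q'_i)_{i\in J}$ is admissible, contrary to the maximality of
$\abs U$. Hence $C$ is a Hamilton cycle of $D$.
\end{proof}

Connectivity is used only to construct $Z$ and the paths $A_i,B_i$, and
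by~\eqref{eq:count} the hypothesis $k(D)\ge6a^2-a$ is enough. Both the set $R$ and the
connecting paths contribute quadratic terms to~\eqref{eq:count}. Both would have to be
reduced for this method to approach the bound of~\cite{LN} or the conjecture of Jackson and
Ordaz.

\section*{AI-assisted tools statement}
The argument and the text of this note were produced by an AI system.

\end{document}
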